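# Sharp switching lemmas for clipped decision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest probability with which a function on $n$ variables, computed by a $t$-clipped decision tree, keeps decision tree depth at least $d$ under a random $p$-restriction. Mehta located this probability between $(c_0p2^t)^d$ and $(4p2^t)^d$ for $p=O(2^{-t})$ and $d=O(\log n/(2^t\log t))$. We prove the following.

1. For $t\ge2$, all $p$, and $n\ge 33d^38^t$, the probability is within an absolute constant factor of $1/\sum_{j=0}^d\lambda^{-j}$. Here $\lambda=2p/(p+\kappa_t)$, and $\kappa_t\sim2^{-t-1}$ is an explicit threshold.
2. For all $n,t,d,p$, it is within a factor $\mathrm{poly}(d)$ of an explicit sum, and it equals $\Theta(\min\{1,p2^t,pn/d\})^d$.
3. The base $\lambda$ also holds for all $p$-bounded affine restrictions. For $t$-DNFs under such restrictions of the full cube, we give switching lemmas with no factor $2^t$.

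## 1 Introduction

A switching lemma says that the functions in some class become shallow decision trees once most of their variables are fixed at random. This separates the class from every function that stays hard under the same restriction. The standard choice is a random $p$-restriction $\rho$, which independently leaves each variable free with probability $p$ and otherwise sets it uniformly. Following [FSS84, Ajt83], Håstad [Hås86] proved that a DNF of width $t$ keeps depth at least $d$ with probability $O(pt)^d$. Razborov [Raz95] later gave a proof by encoding.

Pitassi, Rossman, Servedio and Tan [PRST16] introduced a larger class. A decision tree is *$t$-clipped* if from every vertex some path of at most $t$ edges leads down to a leaf. Write $\mathrm{DT}(f)$ for the least depth of a decision tree for $f$, and let
$$\Gamma_{t,n}(p,d)=\max_f\ \Pr_\rho[\mathrm{DT}(f|_\rho)\ge d],$$
where $f$ ranges over functions on $n$ variables that have a $t$-clipped tree.

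The best previous bounds that we know are due to Mehta [Meh17]. He proved $\Gamma_{t,n}(p,d)\le(4p2^t)^d$. Using read-once trees called tree tribes, he also proved $\Gamma_{t,n}(p,d)\ge(p2^t/42)^d$ for $p\le2^{-t}/420$ and $d=O(\log n/(2^t\log t))$. These bounds differ by a factor exponential in $d$, and the lower bound needs exponentially many variables in $d2^t$.

### Our results

Throughout, $t,d\ge1$, $n\geq d$ and $0<p\le1$. Let $r\in(\frac12,1]$ be the solution of $r+r^2+\dots+r^t=1$, and put
$$\kappa=2r-1,\qquad \lambda=\frac{2p}{p+\kappa},\qquad \Phi_d(p)=\frac1{1+\lambda^{-1}+\dots+\lambda^{-d}}.$$
We will see that $2^{-t-1}<\kappa\le1/(2^{t+1}-t-2)$. The constants $c_1,c_2,c_3$ below are positive and absolute.

**Theorem 1.** *We have $\Gamma_{t,n}(p,d)\le\lambda^d$. If $t\ge2$, then also $\Gamma_{t,n}(p,d)\le c_1\Phi_d(p)$.*

**Theorem 2.** *If $t\ge2$ and $n\ge33d^38^t$, then $\Gamma_{t,n}(p,d)\ge c_2\Phi_d(p)$.*

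Thus, for $t\geq2$, the threshold is exactly $p=\kappa$. As $d$ grows, the worst-case probability decays like $\lambda^d$ below the threshold and like $1/d$ at it. Above the threshold it stays bounded away from zero. The base $\lambda$ is always smaller than $4p2^t$, and their ratio tends to $1$ when $t\to\infty$ and $p2^t\to0$. So Mehta's constant $4$ cannot be replaced by a smaller absolute constant.

Our next result has no hypothesis on $n$. For $d\le s\le n$, let $N_1<\dots<N_s$ be a uniformly random $s$-subset of $[n]$, and define
$$m_s=\mathbb E\left[2^d(1+\kappa)^{-N_d}\right],\qquad \Psi=\sum_{s=d}^n\binom nsp^s(1-p)^{n-s}\min\{1,m_s\}.$$

**Theorem 3.** *For all $t,n,d,p$, the following hold.*

1. *$(2d)^{-c_3}\,\Psi\le\Gamma_{t,n}(p,d)\le\Psi$.*
2. *With $\mu=\min\{1,p2^t,pn/d\}$, we have $(\mu/64)^d\le\Gamma_{t,n}(p,d)\le(4\mu)^d$. One explicit function, depending only on $t$ and $n$, attains this lower bound for all $p$ and $d$.*

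In particular, a lower bound of the form $(cp2^t)^d$ holds for $p\le2^{-t}$ all the way to $d=n/2^t$. This range of $d$ is optimal up to a constant factor.

The proofs view the restricted tree as a branching process of mean $\lambda$. The bound $\lambda^d$ is a first moment estimate, and it amounts to solving Mehta's recurrence exactly. Near the threshold this is not enough, and branches that share variables are not independent. There we use the relative entropy method of Dewan and Muirhead [DM21] with a doubling induction, as was done for percolation in [EGPS25]; see also [Hut21]. For the lower bounds we keep the shape of Mehta's tree tribes, but let different branches reuse variables in random orders.

### Implications for affine restrictions

Clipped trees were introduced to analyze restrictions of Tseitin formulas, in which the variables are dependent. We use the formulation of [Ros16]. An affine subspace of $\mathbb F_2^n$ *shatters* $J\subseteq[n]$ if it projects onto $\mathbb F_2^J$. A random linear subspace $V$ is *$p$-bounded* if it shatters each $J$ with probability at most $p^{|J|}$.

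Fix an affine subspace $B$. A tree is *$B$-independent* if $B$ shatters the variables of each of its paths. Let $V$ be a $p$-bounded subspace of the direction space of $B$, and let $u\in B$ be uniform and independent of $V$. Write $\mathrm{DT}(f|_{V+u})$ for the least depth of a tree that agrees with $f$ on $V+u$.

For $B$-independent $t$-clipped trees, [PRST16, Ros16] bound the probability of depth at least $d$ by $(40pt2^t)^d$. A multi-switching version appears in [PRT21]. Mehta removed the factor $t$ for $p$-restrictions. We remove it in general and obtain the optimal base.

**Theorem 4.** *If $f$ has a $B$-independent $t$-clipped tree, then*
$$\Pr[\mathrm{DT}(f|_{V+u})\ge d]\le\min\{(2p/\kappa)^d,\ (d+1)\lambda^d\}\le(4p2^t)^d.$$

Mehta points out that his lower bound, which takes $B=\mathbb F_2^n$, leaves room for DNFs to behave better than clipped trees. Kelley [Kel21] proved the bound $O(pt)^d$ for DNFs when $V$ is spanned by standard basis vectors. We treat arbitrary $V$. Below, $\deg$ is the degree over $\mathbb F_2$ of a function on an affine space.

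**Theorem 5.** *Let $f$ be a $t$-DNF and let $B=\mathbb F_2^n$.*

1. *$\Pr[\deg(f|_{V+u})\ge d]\le(32pt)^d$.*
2. *$\Pr[\mathrm{DT}(f|_{V+u})\ge d]\le(32pt)^{\max\{\sqrt d,\,d/t\}}$.*
3. *Suppose $p\le1/(64t)$, the subspace $V'\subseteq V$ is $p'$-bounded conditionally on $V$, and $u$ is independent of $(V,V')$. Then $\Pr[\mathrm{DT}(f|_{V'+u})\ge d]\le(3p't)^d$.*

So DNFs switch already when $p$ is of order $1/t$. This is only a partial answer to Mehta's question. We do not obtain the exponent $d$ for depth in one round, and Theorem 5 does not cover general $B$. We claim no new Frege lower bound. Exponential bounds for Tseitin formulas on grids are known through different switching lemmas [Hås20, HR25].

Section 3 proves the upper bounds. Section 4 defines the hard functions, and Section 5 proves the lower bounds. Section 6 treats DNFs.

## 2 Preliminaries

### 2.1 Decision trees and random restrictions

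No variable occurs twice on a path of a decision tree. The *position* of a vertex is its depth plus one. A $p$-restriction assigns $*$ with probability $p$, and each of $0,1$ with probability $q=(1-p)/2$.

Given $\rho$, a vertex is *reached* if each proper ancestor either has a starred variable or is fixed in agreement with the path to that vertex. Let $Z_j$ be the set of reached internal vertices that are starred and have exactly $j-1$ starred proper ancestors. The restricted tree has depth at least $d$ exactly when $Z_d\neq\emptyset$. Hence $\mathrm{DT}(f|_\rho)\ge d$ implies $Z_d\ne\emptyset$.

**Lemma 6.** *For every tree and all $p\le p'$,*
$$(p/p')^d\Pr_{p'}[Z_d\ne\emptyset]\le\Pr_p[Z_d\ne\emptyset]\le\Pr_{p'}[Z_d\ne\emptyset].$$

*Proof.* Obtain a $p$-restriction from a $p'$-restriction by keeping each star with probability $p/p'$ and fixing the others uniformly. Fixing stars cannot increase the depth of the restricted tree. A vertex of $Z_d$ remains in $Z_d$ if the $d$ stars on its path are kept. ∎

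### 2.2 Weights

Multiplying the equation for $r$ by $1-r$ gives $\kappa=r^{t+1}>2^{-t-1}$. Also
$$1=\sum_{j=1}^t2^{-j}(1+\kappa)^j\ge1-2^{-t}+\kappa\sum_{j=1}^tj2^{-j},$$
which gives $\kappa\le1/(2^{t+1}-t-2)$. In particular $\kappa\le\frac14$ for $t\ge2$. We often use $2r=1+\kappa$ and $\lambda=p/(r-q)$.

If the nearest leaf below $v$ is at distance $k\le t$, give $v$ the *weight* $w(v)=r+\dots+r^k$. Leaves have weight $0$, and internal vertices have weight in $[r,1]$. One child of an internal vertex has distance $k-1$, and the other has weight at most $1$. So the children $v_0,v_1$ of $v$ satisfy
$$w(v_0)+w(v_1)\le w(v)/r.\tag{1}$$

**Lemma 7.** *A $t$-clipped tree has at most $r^{-N}$ internal vertices at position $N$.*

*Proof.* By (1), their total weight is at most $r^{-(N-1)}$. Each has weight at least $r$. ∎

### 2.3 Basic equalities and inequalities

We use the following standard facts.

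**(F1)** For $j\geq1$ and $0\le y<r$, we have $\sum_{N\ge j}\binom{N-1}{j-1}y^{N-j}r^{-N}=(r-y)^{-j}$.

**(F2)** If $X\ge0$ has positive mean, then $\Pr[X>0]\ge(\mathbb EX)^2/\mathbb EX^2$.

**(F3)** For probability measures $P,P'$ and an event $E$, we have $P(E)\le2P'(E)+2D(P'\|P)$, where $D$ is relative entropy in nats. This follows from $\sum_x(\sqrt{P(x)}-\sqrt{P'(x)})^2\le D(P'\|P)$.

**(F4)** The function $h(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b$ on $[0,\infty)^2$ is concave, nondecreasing in each argument, and homogeneous of degree one. For integers $a,b\ge0$, Stirling's formula gives $\binom{a+b}a=\Theta\big(e^{h(a,b)}/\sqrt{1+\min(a,b)}\big)$.

**(F5)** (Cycle lemma.) If $d$ numbers sum to $b$, then in some cyclic shift the first $j$ of them sum to at most $jb/d$, for every $j$.

**(F6)** (Harris [Har60].) For independent bits, an intersection of increasing events has probability at least the product of their probabilities.

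## 3 Upper bound

### 3.1 Counting starred vertices

An internal vertex at position $N$ lies in $Z_j$ with probability $\binom{N-1}{j-1}p^jq^{N-j}$. By Lemma 7 and (F1),
$$\mathbb E|Z_j|\le\Big(\frac p{r-q}\Big)^j=\lambda^j.\tag{2}$$
This proves the first bound of Theorem 1.

Now condition on $\rho$ having exactly $s$ stars. If $s<d$, then $Z_d$ is empty. Otherwise, an internal vertex at position $N$ lies in $Z_d$ with probability $2^{-(N-d)}\Pr[N_d=N]$. Lemma 7 bounds the conditional mean of $|Z_d|$ by $m_s$, so $\Gamma_{t,n}(p,d)\le\Psi$.

Finally, at least $d$ stars occur with probability at most $\binom ndp^d\le(epn/d)^d$. Together with $\lambda<4p2^t$, this gives $\Gamma_{t,n}(p,d)\le(4\mu)^d$. Both upper bounds of Theorem 3 are proved.

### 3.2 Upper bound near the threshold

Let $t\ge2$. Let $\gamma_d(p)$ be the supremum of $\Pr[Z_d\ne\emptyset]$ over all finite $t$-clipped trees, and set $\gamma_0=1$. It is nonincreasing in $d$, and nondecreasing in $p$ by Lemma 6. Write $\theta_d=\gamma_d(\kappa)$.

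**Lemma 8.** *For $j,m\ge0$, we have $\gamma_{j+m}(p)\le2\lambda^j\gamma_m(p)$.*

*Proof.* Assume $j\ge1$. If $Z_{j+m}\ne\emptyset$, then some $v\in Z_j$ has a child whose restricted subtree has depth at least $m$. That subtree is $t$-clipped, and it contains no variable from the path to $v$, including the variable of $v$. Its restriction is therefore independent of the event $v\in Z_j$. Sum over $v$ and its two children, and use (2). ∎

**Lemma 9.** *If $0<\varepsilon<1$ and $0\le\delta\le\varepsilon$, then*
$$\gamma_d((1+\delta)\kappa)\le2\gamma_d((1-\varepsilon)\kappa)+32\varepsilon.$$

*Proof.* Put $p=(1+\delta)\kappa\in[\kappa,\frac12]$ and $p'=(1-\varepsilon)\kappa$. Explore a given tree from the root, revealing $\rho$ at the variable of each reached vertex unless it is already known. The transcript determines $Z_d$. Let $P$ and $P'$ be its laws under $p$ and $p'$.

Whether a vertex is starred is independent of whether it is reached. So, by (2), the expected number of reached internal vertices under $p'$ is
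$$\frac1{p'}\sum_{j\ge1}\mathbb E_{p'}|Z_j|\le\frac1{p'}\sum_{j\ge1}\Big(\frac{2p'}{p'+\kappa}\Big)^j=\frac2{\varepsilon\kappa}.$$
This also bounds the expected number of revealed variables. Each revealed variable contributes relative entropy
$$p'\ln\frac{p'}p+(1-p')\ln\frac{1-p'}{1-p}\le\frac{(p-p')^2}{p(1-p)}\le8\varepsilon^2\kappa.$$
The chain rule gives $D(P'\|P)\le16\varepsilon$. Now apply (F3). ∎

**Lemma 10.** *We have $\theta_d=O(1/(d+1))$, uniformly in $t\geq2$.*

*Proof.* Let $m\ge8$ and $\varepsilon=6/m$. At $p=(1-\varepsilon)\kappa$ we have $\lambda=1-\varepsilon/(2-\varepsilon)\le e^{-3/m}$. Lemma 9 with $\delta=0$, followed by Lemma 8, gives
$$\theta_{2m}\le4e^{-3}\theta_m+\frac{192}m\le\frac{\theta_m}4+\frac{192}m.$$
By induction, $m\theta_m\le768$ whenever $m$ is a power of two. Monotonicity in $d$ finishes the proof. ∎

*Proof of the second bound of Theorem 1.* First let $p\le\kappa$, so that $\lambda\le1$. Put $S=\sum_{j=0}^d\lambda^j$, so that $\Phi_d(p)=\lambda^d/S$, and let $m=\lfloor S\rfloor-1\in[0,d]$. Since $1-\lambda\le1/S\le1/(m+1)$, we have $\lambda^m\ge1/e$. Lemmas 8 and 10 give
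$$\gamma_d(p)\le2\lambda^{d-m}\theta_m=O(\lambda^d/S).$$

Now let $p=(1+\delta)\kappa$ with $\delta>0$. Then
$$\Phi_d(p)\ge\max\Big\{\frac1{d+1},\,1-\frac1\lambda\Big\}=\max\Big\{\frac1{d+1},\,\frac\delta{2+2\delta}\Big\}.$$
If $\delta\ge1$, this is at least $\frac14$ and we are done. Otherwise, Lemma 9 with $\varepsilon=\delta$ gives $\gamma_d(p)\le2\theta_d+32\delta=O(\Phi_d(p))$. ∎

### 3.3 Affine restrictions

We combine the random path argument of [PRST16] with binomial moments, in the manner of [SSS95].

**Lemma 11.** *Let $T$ compute $f$ on $B$, and let $\ell(u)$ be the length of the path of $u$ in $T$. For $0\le j\le d$,*
$$\binom dj\Pr[\mathrm{DT}(f|_{V+u})\ge d]\le2^{d-1}p^j\,\mathbb E\binom{\ell(u)}j.$$

*Proof.* Run $T$ on $A=V+u$, skipping each query whose answer is determined on $A$ by the earlier answers. Every remaining query halves the set of consistent points. The variables actually queried along a path are shattered by $V$.

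If $\mathrm{DT}(f|_A)\ge d$, then at least a $2^{-(d-1)}$ fraction of the points of $A$ make $d$ or more queries. The path in $T$ of such a point contains at least $\binom dj$ shattered $j$-sets. Given $V$ and $A$, the point $u$ is uniform in $A$. So the left side is at most $2^{d-1}$ times the expected number of shattered $j$-sets on the path of $u$. That path is independent of $V$, and each $j$-set is shattered with probability at most $p^j$. ∎

*Proof of Theorem 4.* By $B$-independence, $u$ visits a given vertex at position $N$ with probability $2^{-(N-1)}$. Count the $j$-subsets of its path by their last vertex. For $j\ge1$, Lemma 7 and (F1) give
$$\mathbb E\binom{\ell(u)}j\le\sum_{N\geq j}r^{-N}2^{-(N-1)}\binom{N-1}{j-1}=2\kappa^{-j}.$$
The bound $2\kappa^{-j}$ also holds for $j=0$. Hence, for $0\le j\le d$,
$$\binom dj\Big(\frac\kappa p\Big)^j\Pr[\mathrm{DT}(f|_{V+u})\ge d]\le2^d.$$
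Taking $j=d$ gives the first bound, and summing over $j$ gives the second. ∎

## 4 Shuffled tribes

### 4.1 The construction

Let $\mathcal T$ be the following infinite tree. Each vertex has a state in $\{0,\dots,t\}$, and the root has state $t$. A vertex of state $0$ is a leaf. A vertex of state $k\ge1$ has children of states $k-1$ and $t$. With a distinct variable at every internal vertex, this is the shape of Mehta's tree tribe with infinitely many levels.

The state of a vertex is its distance to the nearest leaf below it, and (1) holds with equality. Therefore
$$\text{the vertices }\ell\text{ steps below }v\text{ have total weight }r^{-\ell}w(v).\tag{3}$$

**Definition 12.** The *shuffled tribe* on $n$ variables is the following random tree. Cut $\mathcal T$ at depth $n$. Going down from the root, give each internal vertex a uniformly random variable not used by its ancestors, and label its two edges $0$ and $1$ in random order. Label the leaves with independent uniform bits. All vertices keep their weights from $\mathcal T$.

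Every outcome is a $t$-clipped decision tree.

### 4.2 From trees to functions

The next lemma is a randomized form of Mehta's "path with a split". It allows variables to repeat across branches.

**Lemma 13.** *Fix a tree and a restriction with $Z_d\neq\emptyset$. If the leaf labels are independent uniform bits, then $\mathrm{DT}(f|_\rho)\ge d$ with probability at least $\frac12$.*

*Proof.* Take $v\in Z_d$, and set to $0$ all stars except the $d$ on its path. Exactly two points of the resulting $d$-dimensional subcube visit $v$. They end at distinct leaves, which no other point of the subcube reaches. So the sum of $f$ over the subcube is odd with probability $\frac12$. A tree of depth less than $d$ has an even sum over every $d$-dimensional subcube. ∎

Consequently, with the probability taken over both the shuffled tribe and $\rho$,
$$\Gamma_{t,n}(p,d)\ge\tfrac12\Pr[Z_d\ne\emptyset].\tag{4}$$

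## 5 Lower bound

### 5.1 Many variables

We prove Theorem 2, beginning with the case of independent branches.

**Lemma 14.** *In $\mathcal T$ with distinct variables, let $W_j$ be the total weight of $Z_j$. Then $\mathbb EW_d=r\lambda^d$ and $\mathbb EW_d^2\le4(r\lambda^d)^2/\Phi_d(p)$.*

*Proof.* Start at a vertex $v$ and follow the fixed values until a star or a leaf is met. By (3), the expected weight of the final vertex is $\sum_{\ell\ge0}r^{-\ell}w(v)q^\ell p=r\lambda w(v)$. Hence $\mathbb EW_1=r\lambda$, and $W_1\le1$.

Given $Z_j$, the variable $W_{j+1}$ is a sum of independent terms in $[0,2]$, one for each $v\in Z_j$. Their means are $r\lambda(w(v_0)+w(v_1))=\lambda w(v)$. Thus
$$\mathbb EW_{j+1}=\lambda\,\mathbb EW_j,\qquad \mathbb EW_{j+1}^2\le\lambda^2\,\mathbb EW_j^2+2\lambda\,\mathbb EW_j.$$
By induction, $\mathbb EW_d^2/(r\lambda^d)^2\le\sum_{j=1}^d2/(r\lambda^j)\le4/\Phi_d(p)$. ∎

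*Proof of Theorem 2.* First assume $\kappa/d\le p\le2\kappa$. Then $\eta=\min(p,q)\ge\kappa/d>2^{-t-1}/d$. Put $L=d2^{t+2}$. The hypothesis on $n$ gives $(n-L)\eta\ge L^2$.

In the shuffled tribe, let $X$ be the total weight of the vertices of $Z_d$ at positions at most $L$. Put $\pi=1-q/r$, and note that $\pi\ge\kappa/(2r)=r^t/2>2^{-t-1}$. By (3),
$$\mathbb EX=r\lambda^d\sum_{N=d}^L\binom{N-1}{d-1}\pi^d(1-\pi)^{N-d}\ge\tfrac12r\lambda^d.$$
The last step is Markov's inequality for a negative binomial variable of mean $d/\pi\le L/2$.

Next consider vertices $v,v'$ at positions at most $L$. The event $v,v'\in Z_d$ is a disjoint union of patterns. A pattern prescribes, at each vertex of the two paths, either a star or the edge selected by a fixed value. Let $K$ count the vertices on the path to $v'$, after the paths separate, whose variables also occur on the path to $v$. Given the tree, each pattern has probability at most $\eta^{-K}$ times its probability in $\mathcal T$.

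Reveal the variables on the path to $v$ first. Each new vertex on the other path then repeats one of them with conditional probability at most $L/(n-L)$. Therefore
$$\mathbb E\eta^{-K}\le\Big(1+\frac L{(n-L)\eta}\Big)^L\le e.$$
It follows that $\mathbb EX^2\le e\,\mathbb EW_d^2$. By (F2) and Lemma 14,
$$\Pr[Z_d\ne\emptyset]\ge\Phi_d(p)/(16e).$$

If $p>2\kappa$, use Lemma 6 and $\Phi_d(2\kappa)\ge\frac14\ge\frac14\Phi_d(p)$. If $p<p'=\kappa/d$, then $\Phi_d(p')\ge\frac13(2/(d+1))^d$, and so
$$(p/p')^d\,\Phi_d(p')\ge\frac{(2p/\kappa)^d}{3e}\ge\frac{\Phi_d(p)}{3e}.$$
Lemma 6 applies again. In every case, (4) completes the proof. ∎

### 5.2 An explicit function

We prove the lower bound in Theorem 3(2). Let $g$ read $x_1,x_2,\dots$ until it has seen $t$ consecutive zeros or has read all $n$ variables. It outputs the parity of the bits read. This describes a $t$-clipped tree.

Suppose $t\ge2$. Generate $\rho$ from a uniform point $x$ and an independent set of stars. Let $m=\min\{n,d2^t\}$, and choose $d$ disjoint blocks of size $\lfloor m/d\rfloor$ in $[m]$. All of them contain a star with probability at least
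$$(1-e^{-pm/(2d)})^d\ge(\mu/4)^d.$$
In that case, choose one star $i$ from each block. Require that $x_{i-1}=x_{i+1}=1$ for each chosen $i$, whenever those coordinates exist. Require also that $x_1\dots x_m$ contains no $t$ consecutive zeros. By (F6), these requirements hold with probability at least
$$4^{-d}(1-2^{-t})^{d2^t}\ge16^{-d}.$$
When they hold, $g$ reads every chosen coordinate, and flipping any one of them does not change where $g$ stops. So $g|_\rho$ has $d$ sensitive coordinates at $x$. This gives $\Pr[\mathrm{DT}(g|_\rho)\ge d]\ge(\mu/64)^d$.

Suppose $t=1$. With probability at least $p^d/2\ge(\mu/4)^d$, the first $d$ variables are starred and $x_{d+1}$, if it exists, is not fixed to $1$. Set it to $0$ and fix the later stars arbitrarily. The sum of $g$ over the first $d$ variables is then odd, so the depth is at least $d$. ∎

### 5.3 Any number of variables

We prove the lower bound in Theorem 3(1). By (4), the following lemma suffices.

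**Lemma 15.** *Fix a restriction with $s\ge d$ stars. Over the choice of the shuffled tribe,*
$$\Pr[Z_d\ne\emptyset]\ge(2d)^{-O(1)}\min\{1,m_s\}.$$

*Proof.* Write $m=m_s$ and $z=n-s$. Along any fixed path, the stars appear at the random positions $N_1<N_2<\cdots$, up to the end of the path. Each fixed vertex selects a uniformly random child. Define
$$G_j=N_j-j,\qquad Y_j=2^j(1+\kappa)^{-N_j},\qquad \phi_j(b)=\mathbb E[Y_d/Y_j\mid G_j=b].$$
Thus $G_j$ counts the fixed variables before the $j$-th star, and $m=\mathbb EY_d$. The function $\phi_j$ is nondecreasing, since deleting a random fixed variable from the remaining order can only decrease $N_d-N_j$.

Let $a_j(b)=\mathbb E[Y_j\mathbf 1_{G_j=b}]$. For $0\le b\le z$, put
$$\nu_j(b)=\frac{j+b}j\,a_j(b)=r^{-j}(1+\kappa)^{-b}\cdot\binom{j+b}j\cdot\frac{\binom{s-j+z-b}{s-j}}{\binom ns}.\tag{5}$$
Choose a median $b^*$ of the distribution $a_d(\cdot)/m$, and set $b_j=\lfloor jb^*/d\rfloor$. We apply the second moment method to paths with $G_j\le b_j$ for all $j$.

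**Step 1: interpolation.** Since $Y_d$ decreases with $G_d$ and $\mathbb EG_d=dz/(s+1)$,
$$\mathbb E[Y_d\mathbf 1_{G_d>4dz/s}]\le m\Pr[G_d>4dz/s]\le m/4.$$
So the set $I=\{b:b^*\le b\le\min(z,4dz/s)\}$ satisfies $\sum_{b\in I}a_d(b)\ge m/4$.

Take $b\in I$ and $1\le j<d$, and put $\alpha=j/d$ and $b'=\lfloor\alpha b\rfloor$. We claim that
$$\nu_j(b')\ge(2d)^{-O(1)}\,\nu_d(b)^\alpha.\tag{6}$$
We compare the three factors in (5) separately. The first needs only $b'\le\alpha b$. For the second, (F4) gives
$$\binom{j+b'}j\ge\frac1{j+1}\binom{j+b'+1}j\ge(2d)^{-O(1)}e^{\alpha h(d,b)}\ge(2d)^{-O(1)}\binom{d+b}d^\alpha.$$

By (F4), the third factor at $(j,b')$ is at least a constant times
$$e^{h(s-j,\,z-\alpha b)-h(s,z)}\ge e^{\alpha(h(s-d,\,z-b)-h(s,z))}.$$
At $(d,b)$ it is at most $O(\sqrt R)\,e^{h(s-d,\,z-b)-h(s,z)}$, where
$$R=\frac{1+\min(s,z)}{1+\min(s-d,z-b)}.$$
If $s<8d$, then $R\le8d$. Otherwise $s-d\ge s/2$ and $z-b\ge z/2$, so $R\le2$. This proves (6).

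**Step 2: bounding $\phi_j(b_j)$.** The quantity $a_d(b)$ is $\binom{d+b-1}{d-1}$ times a decreasing function of $b$. Summing over arguments up to $b$ therefore gives $\nu_d(b)\le m$. Also $j/(j+b')\ge d/(d+b)$. So (6) implies
$$a_j(b')\ge(2d)^{-O(1)}\frac{a_d(b)}{\max\{1,m\}}.$$
Sum this over $b\in I$. Each $b'$ arises at most $d$ times and satisfies $b'\ge b_j$. Hence
$$\mathbb E[Y_j\mathbf 1_{G_j\ge b_j}]\ge(2d)^{-O(1)}\frac m{\max\{1,m\}}.$$
On the other hand, $m=\mathbb E[Y_j\phi_j(G_j)]\ge\phi_j(b_j)\,\mathbb E[Y_j\mathbf 1_{G_j\ge b_j}]$. We conclude that
$$\phi_j(b_j)\le(2d)^{O(1)}\max\{1,m\}.\tag{7}$$

**Step 3: the second moment.** Call a vertex of $Z_d$ *good* if its path has $G_j\le b_j$ for all $j\le d$. Let $X$ be the total weight of the good vertices. Given $G_d$, the $d$ increments of $(G_j)$, starting from $G_0=0$, are exchangeable. By (3), (F5) and the choice of $b^*$,
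$$\mathbb EX=r\,\mathbb E[Y_d\mathbf 1_{G_j\le b_j\text{ for all }j\le d}]\ge\frac r d\,\mathbb E[Y_d\mathbf 1_{G_d\le b^*}]\ge\frac m{4d}.$$

Condition on the choices along the path to a good vertex $v$. Any other vertex of $Z_d$ branches off at the $j$-th star of this path, for some $j<d$. Let $y$ be the child of that star which is off the path. The choices in the subtree of $y$ are still fresh. By (3), the expected weight of $Z_d$ in that subtree is $r\,w(y)\phi_j(G_j)\le\phi_j(b_j)$. Thus
$$\mathbb EX^2\le\mathbb EX\Big(1+\sum_{j<d}\phi_j(b_j)\Big).$$
Now (7) and (F2) prove the lemma. ∎

## 6 DNFs under affine restrictions

Let $f$ have ordered terms $C_1,\dots,C_M$ of width at most $t$, and append an always true term $C_{M+1}$. Let $F_i(x)$ indicate that $C_i$ is the first term satisfied by $x$. Put $F=(F_i)_i$, with values in $\mathbb F_2^{M+1}$. For an affine subspace $A$, let $K(A)=\max_i\deg(F_i|_A)$. Since $f=\sum_{i\le M}F_i$, we have $\deg(f|_A)\le K(A)$.

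### 6.1 From subspaces to subcubes

Razborov's encoding changes a point one variable at a time, which need not stay inside $V+u$. We get around this with a deletion–contraction identity. Here $\mathbb F_2^J$ denotes the span of the standard basis vectors $e_i$ with $i\in J$.

**Lemma 16.** *Let $U\subseteq\mathbb F_2^n$ be a linear subspace of dimension $k$. Then $\mathbf 1_U$ is a sum modulo $2$ of indicators of subcubes $a_J+\mathbb F_2^J$, where the sets $J$ are distinct $k$-sets shattered by $U$.*

*Proof.* Use induction on $n$, the case $n=0$ being trivial. If $x_n$ vanishes on $U$, discard that coordinate. Otherwise write $U=U_0\cup(a+e_n+U_0)$, where $U_0=\{x\in U:x_n=0\}$ and $a_n=0$. Modulo $2$,
$$\mathbf 1_U=(\mathbf 1_{U_0}+\mathbf 1_{a+U_0})+(\mathbf 1_{a+U_0}+\mathbf 1_{a+e_n+U_0}).$$
The first bracket vanishes if $a\in U_0$. If not, it is the indicator of the projection of $U$ to the first $n-1$ coordinates, which has dimension $k$. Induction expands it using shattered $k$-sets that avoid $n$.

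For the second bracket, expand $\mathbf 1_{U_0}$ by induction, translate by $a$, and add the direction $e_n$ to each subcube. If $U_0$ shatters $J$, then $U$ shatters $J\cup\{n\}$. So this uses shattered $k$-sets that contain $n$. ∎

Call a subcube *odd* if $F$ has nonzero sum over it. Let $\beta(J)$ be the probability that $x+\mathbb F_2^J$ is odd for uniform $x$. The next lemma is Razborov's encoding argument [Raz95], used as in [Kel21].

**Lemma 17.** *For $k\geq1$, we have $\sum_{|J|=k}\beta(J)\le(8t)^k$.*

*Proof.* On an odd $k$-dimensional subcube $Q$, repeatedly take the first term not yet falsified and query all its free variables. Stop when that term is satisfied. The function $F$ is constant at each leaf, so some branch queries all $k$ variables. Let it meet terms $D_1,\dots,D_m$ and query blocks $J_1,\dots,J_m$.

Let $y\in Q$ satisfy the literals of $D_i$ on $J_i$, for every $i$. After $J_1,\dots,J_{i-1}$ are overwritten in $y$ with the answers of the branch, the first satisfied term is $D_i$. So $Q$ can be recovered from $y$ and three items for each queried variable: its place in its term, whether it ends its block, and its answer. There are therefore at most $2^n(4t)^k$ odd subcubes of dimension $k$, each of measure $2^{k-n}$. ∎

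**Lemma 18.** *For $k\ge1$, we have $\Pr[K(V+u)\ge k]\le(32pt)^k$.*

*Proof.* Given $V$, choose $v_1,\dots,v_k\in V$ uniformly and independently of each other and of $u$. Put
$$\Delta=\sum_{S\subseteq[k]}F\Big(u+\sum_{i\in S}v_i\Big).$$
If $K(V+u)=k$, then some coordinate of $\Delta$ is the $k$-th derivative of a polynomial of degree exactly $k$. This is a nonzero multilinear form in $v_1,\dots,v_k$, so it is nonzero with probability at least $2^{-k}$.

If the $v_i$ are linearly dependent, then $\Delta=0$. Otherwise $\Delta$ is the sum of $F$ over $u+U$, where $U\subseteq V$ is their span. By Lemma 16, $\Pr_u[\Delta\ne0]$ is at most the sum of $\beta(J)$ over the $k$-sets shattered by $V$. Averaging over $V$ and using Lemma 17 gives
$$\Pr[K(V+u)=k]\le2^kp^k(8t)^k=(16pt)^k.$$
We may assume $32pt\le1$, and then summing over all degrees at least $k$ proves the claim. ∎

### 6.2 From degree to depth

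**Lemma 19.** *With $K=K(A)$, we have $\mathrm{DT}(f|_A)\le K\min\{K,t\}$.*

*Proof.* We use the canonical tree. Start with $A_0=A$. At stage $i$, let $D_i$ be the first term satisfiable on $A_{i-1}$. Stop if it is true throughout $A_{i-1}$. Otherwise query a maximal subset of its variables shattered by $A_{i-1}$, and let $A_i$ be the set of consistent points. All variables of $D_i$ are constant on $A_i$.

The number of queries at stage $i$ is the codimension in $A_{i-1}$ of the set satisfying $D_i$. It is at most $t$. It is also at most $K$, because the indicator of that set is a coordinate of $F|_{A_{i-1}}$ and has degree equal to the codimension.

Suppose a branch makes queries in $m$ stages. Choose $z\in A_{m-1}$ falsifying $D_m$. For each $i\le m$, choose $v_i$ so that $z+v_i\in A_{i-1}$ satisfies $D_i$. Then $v_i$ vanishes on the variables of $D_1,\dots,D_{i-1}$.

Let $G$ indicate that all terms up to and including $D_m$ are false. It is a sum of coordinates of $F$, and $G(z)=1$. For nonempty $S\subseteq[m]$, the point $z+\sum_{i\in S}v_i$ satisfies $D_{\min S}$, so $G$ vanishes there. Hence $G|_A$ has a nonzero $m$-th derivative, and $m\le K$. ∎

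*Proof of Theorem 5.* Parts 1 and 2 follow from Lemmas 18 and 19.

For part 3, condition on $V$ and $A=V+u$, and write $K=K(A)$. Then $u$ is uniform in $A$ and independent of $V'$, and $f|_A$ has a tree of depth at most $tK$. Lemma 11, with $B=A$ and $j=d$, bounds the conditional probability by $(2p't)^dK^d/d!$.

By Lemma 18, $\Pr[K\ge y]\le2^{-y}$ for all $y\ge0$. Integrating gives $\mathbb EK^d\le d!/(\ln2)^d$. The result follows since $2/\ln2<3$. ∎

**Remark 20.** The canonical tree itself cannot give the one-round bound $O(pt)^d$. Let $t\ge2$, $Q=2^{t-1}$ and $p=1/Q$, and take
$$f(x,y)=\bigvee_{b\in\mathbb F_2^{t-1}}\big([x=b]\wedge y_b\big).$$
With probability $p^3\binom Q2$, choose a uniform pair $b\ne b'$ and let $V$ be spanned by $(b+b',0)$, $(0,e_b)$ and $(0,e_{b'})$. Otherwise let $V=0$.

A shattered set contains at most one $x$-variable. A given nonempty set with zero, one or two $y$-variables is shattered with probability at most $p$, $p^2$ or $p^3$, respectively. So $V$ is $p$-bounded. The canonical tree has depth $3$ whenever $V\ne0$ and the $x$-part of $u$ is $b$ or $b'$. This has probability $(2^{t-1}-1)p^3$. Whether a different tree achieves $O(pt)^d$ in one round remains open.
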